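# Optimal and linear ranges for Pikaart's partition of the moduli space of stable curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pikaart constructed an orbifold partition of $\overline M_{g,n}$ that filters rational cohomology up to degree $k$ once $g$ exceeds a bound of order $k^2 2^{k/2}$. We construct a single partition, independent of $k$, that works for $g\ge 8\cdot 2^{k/2}$. We prove that this order is optimal for partitions satisfying Pikaart's Euler class condition, and we extend his theorem to coefficients in $\mathbb Z[1/2]$. If the compact factors of the parts are allowed to be singular, we obtain the linear range $g\ge\lfloor 3k/2\rfloor$. We also show that the Hodge numbers of $\overline M_{g,n}$ are quasi-polynomial in $g$ throughout the Harer stable range.

## 1. Introduction

Let $X=\overline M_{g,n}$ be the moduli stack of stable complex curves. Cohomology is that of the stack, with rational coefficients unless indicated otherwise.

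A *partition* of $X$ is a filtration $X=X_0\supset X_1\supset\dots\supset X_{m+1}=\emptyset$ by closed unions of topological strata, with $X_0\setminus X_1=M_{g,n}$. Its *layers* are the $Y_\alpha=X_\alpha\setminus X_{\alpha+1}$, and its *parts* are their connected components. It is an *orbifold partition* if the parts are smooth substacks. Put
$$U_\alpha=X\setminus X_\alpha,\qquad H^j_{Y_\alpha}=H^j(U_{\alpha+1},U_\alpha).$$
The partition *filters cohomology up to degree $k$* if the Gysin maps $H^j_{Y_\alpha}\to H^j(U_{\alpha+1})$ are injective for all $\alpha$ and all $j\le k$. In that case, for $j<k$, the group $H^j(X)$ surjects onto every $H^j(U_\alpha)$ and is filtered with quotients $H^j_{Y_\alpha}$.

A smooth part $Y$ of codimension $c$ contributes $H^{j-2c}(Y)(-c)$ to $H^j_{Y_\alpha}$, so for orbifold partitions this is Pikaart's definition. Let $\varepsilon_Y$ be the Euler class of the normal bundle of $Y$. An orbifold partition satisfies the *Euler condition up to degree $k$* if
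$$\varepsilon_Y\cup\;:\;H^{j-2c}(Y)\to H^j(Y)$$
is injective for every part $Y$ and every $j\le k$. This map factors through the Gysin map, so the Euler condition implies that the partition filters cohomology up to degree $k$.

### Previous results

Pikaart's main theorem [P, Theorem 4.2, Corollary 4.5] gives an orbifold partition, depending on $k$, that filters rational cohomology up to degree $k$ when
$$g>\beta(k)=l^2(2+1/l)^{l+1},\qquad l=\lfloor k/2\rfloor+1.$$
He proves it by establishing the Euler condition. One has $\beta(k)>(k+1)^22^{k/2}$. I know of no later improvement of this theorem, although there has been much related progress.

- Rational surjectivity of $H^k(\overline M_{g,n})\to H^k(M_{g,n})$ for $g\ge 3k/2+1$ now follows from the Madsen–Weiss theorem [MW] and the stable range of Boldsen and Randal-Williams [W].
- Teleman [T] used a related stratification, by the type of the component carrying a chosen marked point. His Euler class argument applies where that component has large genus.
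- Canning, Larson and Payne [CLP1] proved that $H^k(\overline M_{g,n})$ is generated, under tautological operations, by tautological classes and classes from genus less than $3k/2+1$. That theorem does not describe relations.
- Individual low degrees have been computed for all $g$; see for example [AC, CLP2, CLPW, BIKL]. Tosteson [To] studied Betti numbers for fixed $g$ as $n\to\infty$.
- Galatius [G] found many stable torsion classes on $M_{g,n}$. Ebert and Giansiracusa [EG] found torsion classes on $\overline M_{g,n}$ that vanish on $M_{g,n}$. They also report an announcement of Eliashberg and Galatius on the stable homotopy type of the locus of irreducible curves.

### New results

**Theorem A.** *For $g\ge1$ there is an explicit $S_n$-invariant orbifold partition of $\overline M_{g,n}$, independent of $k$, that satisfies the Euler condition up to degree $k$*

*(a) with rational coefficients, whenever $g\ge 8\cdot2^{k/2}$;*

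*(b) with coefficients in any commutative $\mathbb Z[1/2]$-algebra $R$, whenever $g\ge(3k+2)2^{k/2}$.*

Both bounds are smaller than $\beta(k)$ for every $k\ge2$, and for $k\le1$ the condition is vacuous. Part (a) is optimal up to a constant factor.

**Theorem B.** *Let $g\ge4$. If some orbifold partition of $\overline M_{g,n}$ satisfies the rational Euler condition up to degree $k$, then $g>2^{\lfloor k/2\rfloor-2n-24}$.*

Thus, for fixed $n$, the largest degree in which the Euler condition can hold is $2\log_2g+O(1)$. I do not prove this bound for partitions that filter cohomology without satisfying the Euler condition.

The exponential bound can be replaced by a linear one if we allow singular parts. Fix $h\ge1$, and call a component of a curve, or a vertex of a stable graph, *large* if its geometric genus is at least $h$. We use the following notation.

- $Z_{r,m}\subset\overline M_{r,m}$ is the closed substack of curves with no large component.
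- $B_{r,m}\subset H^*(\overline M_{r,m})$ is the sum of the images of the gluing pushforwards for all stable graphs with no large vertex. For $r<h$ it is all of $H^*(\overline M_{r,m})$.
- $\mathcal G$ is the set of isomorphism classes of pairs $(\Gamma,S)$, where $\Gamma$ is a stable graph of type $(g,n)$ and $S$ is a set of large vertices meeting every edge. Vertices outside $S$ may have any genus.

A vertex $v$ has genus $g_v$ and valence $n_v$, counting legs. We write $M_v,\overline M_v,Z_v,B_v$ for the objects indexed by $(g_v,n_v)$.

**Theorem C.** *Let $g\ge h\ge1$.*

*(a) There is a partition of $\overline M_{g,n}$ whose layers are disjoint unions of open and closed substacks $P(\Gamma,S)$, for $(\Gamma,S)\in\mathcal G$, admitting finite bijective morphisms*
$$\Big[\prod_{v\in S}M_v\times\prod_{w\notin S}Z_w\Big/\operatorname{Aut}(\Gamma,S)\Big]\longrightarrow P(\Gamma,S).$$
*It filters cohomology up to degree $\lfloor(2h+1)/3\rfloor$. In particular, degree $k\ge1$ is reached for all $g\ge\lfloor3k/2\rfloor$ by taking $h=\lfloor3k/2\rfloor$.*

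*(b) If $h\ge3k/2+1$, the gluing pushforwards give an isomorphism*
$$\bigoplus_{(\Gamma,S)\in\mathcal G}\Big(\bigotimes_{v\in S}\mathbb Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_{n_v}]\otimes\bigotimes_{w\notin S}B_w\Big)^{\operatorname{Aut}(\Gamma,S)}_{k-2|E(\Gamma)|}\ \xrightarrow{\ \sim\ }\ H^k(\overline M_{g,n}),$$
*where the subscript is cohomological degree. Every nonzero summand has $\sum_{w\notin S}g_w\le h(k/2+1)$.*

As in Pikaart's theorem, $H^k(\overline M_{g,n})$ is thus assembled from stable cohomology and a finite list of compact spaces independent of $g$. The genus of these spaces is now quadratic in $k$ instead of exponential.

For $k=9$, the example in [P], Pikaart's theorem needs $g>2834$. Theorem A(a) needs $g\ge182$, and Theorem C(a) needs $g\ge13$.

The last two results strengthen Pikaart's applications: his surjectivity theorem and his description of the cohomology as $g\to\infty$.

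**Corollary D.** *Let $n\ge1$, let $g\ge3k/2+1$, and let $R$ be a commutative $\mathbb Z[1/2]$-algebra. Then $H^k(\overline M_{g,n};R)\to H^k(M_{g,n};R)$ is surjective.*

**Theorem E.** *Fix $n,p,q\ge0$ with $k=p+q\ge1$. For $g\ge3k/2+1$, the Hodge number $h^{p,q}(\overline M_{g,n})$ is a quasi-polynomial in $g$. Its degree is at most $\lfloor k/2\rfloor$, and its period divides $\operatorname{lcm}(1,\dots,\lfloor k/2\rfloor+1)$. Moreover, for fixed $d\ge1$,*
$$\dim H^{2d}(\overline M_{g,n})=\frac{(d+1)^{d+n-1}}{d!\,(d+1)!}\,g^d+O(g^{d-1}).$$

## 2. Standard facts

For a stable graph $\Gamma$ with labelled legs, put $M_\Gamma=\prod_vM_v$ and $\overline M_\Gamma=\prod_v\overline M_v$. The gluing map $q_\Gamma:\overline M_\Gamma\to X$ identifies $[\overline M_\Gamma/\operatorname{Aut}\Gamma]$ with the normalization of the closure of the stratum of $\Gamma$. Its normal bundle is
$$\bigoplus_{\{a,a'\}\in E(\Gamma)}(L_a\otimes L_{a'})^\vee,\tag{1}$$
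where $L_a$ is the cotangent line at the half-edge $a$. We put $\psi_a=c_1(L_a)$.

A versal deformation of a curve with graph $\Gamma$ has smoothing coordinates $t_e$ for $e\in E(\Gamma)$. Where $t_e\ne0$ exactly for $e\in A$, the curves have the contracted graph $\Gamma/A$. See [ACG] for these facts.

Put $N(r)=\lfloor(2r-2)/3\rfloor$. We use three stability results.

**(S1)** Take a surface of genus $r$ with boundary and possibly marked points. Gluing pairs of pants or discs to its boundary induces isomorphisms on the integral homology of mapping class groups in degrees $\le N(r)$. This is Harer's theorem with the improvements of Ivanov, Boldsen and Randal-Williams [W, Theorems 1.1, 1.2 and the subsequent remarks].

**(S2)** For $r\ge2$, consider the map $M_{r,m}\to M_r\times(B\mathbb G_m)^m$ that records the curve and the cotangent lines. Its relative integral homology vanishes in degrees $\le N(r)$. This follows from (S1) by comparing the fibrations over $(B\mathbb G_m)^m$; compare [L, BT].

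**(S3)** The map $\mathbb Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_m]\to H^*(M_{r,m})$ is an isomorphism in degrees $\le N(r)$ [MW, L, W]. In particular, $H^j(M_{r,m})$ is pure of weight $j$ in this range.

## 3. Proof of Theorem A and Corollary D

### 3.1. The partition

We follow Pikaart's idea of keeping some components smooth while the others degenerate freely. We choose those components by a different rule.

For a set $S$ of vertices of a stable graph $\Gamma$ of genus $g$, put
$$\delta(S)=g-\sum_{v\in S}g_v\ \ge0.$$
Call $S$ *dominant* if $2^{|S|}\delta(S)<g$. The empty set is not dominant.

**Lemma 1.** *If $\Gamma$ has a dominant set, it has a least one $S=S(\Gamma)$, and $g_v>g/2^{|S|}$ for all $v\in S$. A dominant set exists if $2^{|E(\Gamma)|}<g$.*

*Proof.* Let $S,S'$ be dominant, with neither containing the other, and let $t=|S\cap S'|$. Both sets have at least $t+1$ elements, so
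$$\delta(S\cap S')=\delta(S)+\delta(S')-\delta(S\cup S')<2\cdot g/2^{t+1}.$$
Hence dominant sets are closed under intersection, and there is a least one.

If $S$ is least and $v\in S$, then $\delta(S)+g_v\ge g/2^{|S|-1}$. Since $\delta(S)<g/2^{|S|}$, this gives $g_v>g/2^{|S|}$.

Finally, let $b$ be the first Betti number of $\Gamma$. The set of all vertices has $|E|+1-b$ elements and $\delta=b$. The last assertion follows from $2^{1-b}b\le1$. ∎

If $S=S(\Gamma)$ exists, let $F(\Gamma)$ be the set of edges meeting $S$, and put
$$\mu(\Gamma)=\Big(|S|,\ \delta(S),\ -\sum_{v\in S}n_v\Big).$$
Otherwise put $F(\Gamma)=E(\Gamma)$ and $\mu(\Gamma)=(\infty,|E(\Gamma)|,0)$. Order these triples lexicographically.

**Lemma 2.** *Contracting an edge outside $F(\Gamma)$ preserves $S$, $F$ and $\mu$. Contracting an edge of $F(\Gamma)$ strictly decreases $\mu$.*

*Proof.* This is clear if there is no dominant set, so let $S=S(\Gamma)$. If $e$ does not meet $S$, a subset of $S$ is dominant in $\Gamma/e$ exactly when it is dominant in $\Gamma$. Hence $S(\Gamma/e)=S$.

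Suppose $e$ meets $S$. The image $S'$ of $S$ has $|S'|\le|S|$ and $\delta(S')\le\delta(S)$, so it is dominant. If $|S(\Gamma/e)|<|S|$, we are done. Otherwise $S(\Gamma/e)=S'$ and $|S'|=|S|$. Then $e$ is a loop, or it joins $S$ to a vertex $w\notin S$.

If $e$ is a loop or $g_w>0$, then $\delta$ decreases. If $g_w=0$, then $\delta$ is unchanged and the total valence of $S$ increases by $n_w-2\ge1$. ∎

By Lemma 2 the loci $\{\mu\ge\alpha\}$ are closed. Near a curve with graph $\Gamma$, the level set of $\mu$ is $\{t_e=0:e\in F(\Gamma)\}$, which is smooth. Also $F(\Gamma)\ne\emptyset$ whenever $\Gamma$ has an edge, so the lowest level set is $M_{g,n}$. We have therefore defined an $S_n$-invariant orbifold partition.

The graph $\Gamma/(E(\Gamma)\setminus F(\Gamma))$ is locally constant on each layer. So a part $Y$ of codimension $c$ has a dense stratum, whose graph $\Gamma$ has $c$ edges, all in $F(\Gamma)$. Suppose $2^c<g$, so that $S=S(\Gamma)$ exists. Then
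$$Y=[\widetilde Y/\operatorname{Aut}\Gamma],\qquad\widetilde Y=\prod_{v\in S}M_v\times W,\qquad W=\prod_{w\notin S}\overline M_w.\tag{2}$$
Indeed, $Y$ is smooth and open in the closure of the stratum, so it is an open substack of the normalization $[\overline M_\Gamma/\operatorname{Aut}\Gamma]$. Degenerating vertices outside $S$ preserves the least dominant set, and hence $\mu$. Conversely, by Lemma 2, a degeneration preserving $\mu$ leaves the vertices of $S$ intact. This proves (2).

To prove Theorem A we need only consider parts with $1\le c\le k/2$. Under either hypothesis $2^c<g$, so (2) applies. Put $s=|S|$, so that $s\le c+1$.

### 3.2. Rational coefficients

Let $t=k-2s+2$, a nonnegative integer. By Lemma 1, every $v\in S$ satisfies
$$g_v>4\cdot2^{t/2}\ge4+3t/2,$$
so $N(g_v)\ge t+2$.

We select one half-edge of each edge, always at a vertex of $S$. Take a spanning tree of $\Gamma$ rooted at a vertex of $S$. For every other $v\in S$, select the half-edge at $v$ on the tree path to the root. On each remaining edge, select any half-edge at $S$. At least $s-1$ vertices receive a selection. So the number $m_v$ of selections at any vertex $v$ satisfies $m_v\le c-s+2$.

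Since $H^*(Y)\subset H^*(\widetilde Y)$, it suffices to show that $y\varepsilon_Y\ne0$ for every nonzero homogeneous $y\in H^*(\widetilde Y)$ of degree at most $k-2c$. Work in the quotient ring
$$Q=\bigotimes_{v\in S}\big(H^*(M_v)/H^{>t+2}(M_v)\big)\otimes H^*(W).$$
The image of $y$ is nonzero because $k-2c\le t$. By (S3), the factors indexed by $S$ are truncated polynomial rings. So $Q$ has an additional grading, by total degree in the selected variables $\psi_a$.

Let $y_0$ be the top component of $y$ in this grading. By (1), the component of $y\varepsilon_Y$ in the highest possible degree is
$$\pm\, y_0\prod_{a\text{ selected}}\psi_a.$$
At $v\in S$, each of its monomials has cohomological degree at most
$$k-2c+2m_v\le k-2s+4=t+2.$$
No monomial is truncated, so this component is nonzero. This proves (a).

### 3.3. Coefficients in $R$

Now $g_v>g/2^{k/2+1}\ge(3k+2)/2$, so $N(g_v)\ge k$ for $v\in S$. Let $A=\operatorname{Aut}\Gamma$, and let $T$ be the torus with one factor for each half-edge or leg at $S$. Put
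$$W'=\prod_{v\in S}M_{g_v}\times W,\qquad Y'=[W'/(T\rtimes A)],$$
with $T$ acting trivially on $W'$.

The maps of (S2) give an $A$-equivariant map $\widetilde Y\to W'\times BT$, and hence a map $Y\to Y'$. By the Künneth theorem and the Serre spectral sequence over $BA$, its relative homology vanishes in degrees $\le k$. Thus $H^j(Y';R)\to H^j(Y;R)$ is bijective for $j<k$ and injective for $j=k$.

Formula (1) defines a bundle on $Y'$ that pulls back to the normal bundle of $Y$. It therefore suffices to show that its Euler class $\varepsilon'$ is not a zero divisor in $H^*(Y';R)$. We use the Atiyah–Bott argument [AB], in the comodule form of Broto and Henn [BH].

The diagonal $\mathbb G_m\subset T$ is central in $T\rtimes A$. Multiplication thus induces a map $\rho:B\mathbb G_m\times Y'\to Y'$ that restricts to the identity on $Y'$. So
$$\rho^*:H^*(Y';R)\to H^*(Y';R)[x],\qquad\deg x=2,$$
is injective. Every edge has one or two ends in $S$, so the diagonal acts on (1) with weights $-1$ and $-2$. Hence the leading coefficient of the polynomial $\rho^*\varepsilon'$ is $\pm2^i$ for some $i$, which is a unit in $R$. Therefore $\varepsilon'y=0$ implies $\rho^*y=0$, and so $y=0$. This proves (b). ∎

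### 3.4. Proof of Corollary D

Choose $G>g$ so large that Theorem A(b) applies to $\overline M_{G,n-1}$ up to degree $k+1$. Then every class in $H^k(M_{G,n-1};R)$ extends to $\overline M_{G,n-1}$.

Let $\iota:\overline M_{g,n}\to\overline M_{G,n-1}$ attach a fixed smooth curve of genus $G-g$ at the last marked point. Let $\pi:M'\to M_{g,n}$ be the circle bundle of $L_n^\vee$. It is a classifying space for the mapping class group of a genus $g$ surface with one boundary circle and $n-1$ marked points.

Smoothing the new node gives the stabilization map $\sigma:M'\to M_{G,n-1}$, together with a homotopy from $\sigma$ to $\iota\pi$ inside $\overline M_{G,n-1}$. By (S1), $\sigma^*$ is bijective in degrees $\le k$.

Given $y\in H^k(M_{g,n};R)$, write $\pi^*y=\sigma^*z$ and extend $z$ to a class $\bar z$ on $\overline M_{G,n-1}$. Then $\pi^*(y-\iota^*\bar z)=0$. By the Gysin sequence of $\pi$, we have $y-\iota^*\bar z=\psi_ny'$ on $M_{g,n}$ for some $y'$ of degree $k-2$. The class $\psi_n$ extends, and $y'$ extends by induction on $k$. Hence $y$ extends. ∎

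## 4. Proof of Theorem B

Fix any orbifold partition satisfying the Euler condition up to degree $k$. In this section $\mu(\Gamma)$ denotes the index of the layer containing the stratum of $\Gamma$.

In a versal deformation of a curve with graph $\Gamma$, that layer is a union of coordinate subspaces. Since it is smooth, it is a single subspace $\{t_e=0:e\in F(\Gamma)\}$. Therefore
$$\mu(\Gamma/A)\le\mu(\Gamma),\quad\text{with equality if and only if }A\cap F(\Gamma)=\emptyset.\tag{3}$$

A *chain* is a stable graph that is a path, with all vertices of genus at least $2$ and all legs at the rightmost vertex.

**Lemma 3.** *Let $f$ be an edge of a chain $\Gamma$, with endpoints $u,u'$. Suppose that $\dim\overline M_u+\dim\overline M_{u'}\le D$ and $2|E(\Gamma)|+4D\le k$. Then $f\notin F(\Gamma)$.*

*Proof.* Write $E=E(\Gamma)$ and $F=F(\Gamma)$, and suppose $f\in F$. Let $Y$ be the part containing the stratum of $\Gamma$. It is an open substack of $[\overline M_{\Gamma_0}/\operatorname{Aut}\Gamma_0]$, where $\Gamma_0=\Gamma/(E\setminus F)$.

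The normal bundle of $Y$ splits according to the orbits of $\operatorname{Aut}\Gamma_0$ on $F$. Let $z$ be the Euler class of the summand for the orbit of $f$. Then $z$ divides $\varepsilon_Y$. Since $|\operatorname{Aut}\Gamma_0|\le2$, the degree of $z$ is at most $4$.

The substack $V=q_\Gamma^{-1}(Y)$ is open in $\overline M_\Gamma$ and contains $M_\Gamma$. The gluing map $i:V\to Y$ is finite. Put
$$\xi=i_*1\in H^{2|E\setminus F|}(Y).$$

We claim that $\xi\ne0$. The closure of the stratum of $\Gamma$ is smooth along that stratum. By the self-intersection formula, $\xi$ pulls back on $M_\Gamma$ to a nonzero multiple of
$$\prod_{\{a,a'\}\in E\setminus F}(\psi_a+\psi_{a'}).$$
The terms of the expansion have distinct Künneth multidegrees, because an orientation of a forest is determined by its indegrees. Consider the term that uses the left half of every edge. It is a tensor product of units and of single $\psi$ classes on spaces $M_{r,1}$ or $M_{r,2}$ with $r\ge2$.

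These $\psi$ classes are nonzero, as one sees on a fibre $C$ or $(C\times C)\setminus\Delta$ over $M_r$. In the first case $\deg K_C\ne0$. In the second case $\mathrm{pr}_1^*K_C$ is not a multiple of $[\Delta]$. This proves the claim.

The class $i^*z$ is divisible by $\psi_a+\psi_{a'}$ for $f=\{a,a'\}$, and this sum is pulled back from $\overline M_u\times\overline M_{u'}$. So $z^{D+1}\xi=0$ by the projection formula. Let $j\le D$ be maximal with $z^j\xi\ne0$. Then $\varepsilon_Yz^j\xi=0$, and this product lies in degree at most $2|E|+4D\le k$. This contradicts the Euler condition. ∎

Put $\ell=\lfloor g/2\rfloor\ge2$ and $K=\lfloor k/2\rfloor-2n-24$. We may assume $K\ge1$, since otherwise the theorem is trivial.

For $I\subset\{1,\dots,\ell-1\}$, let $\Gamma_I$ be the chain with one edge for each $b\in I$, such that the total genus to the left of that edge is $2b$. Contracting the edge $b$ gives $\Gamma_{I\setminus\{b\}}$. Write $\mu(I)=\mu(\Gamma_I)$. A *gap* of $I$ is a pair $x<y$ of consecutive elements of $I\cup\{0,\ell\}$.

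**Lemma 4.** *Let $i\ge0$ and $|I|+i+1\le K$. If $(x,y)$ is a gap of $I$ with $y-x\le2^i+1$, then $\mu(I\cup\{b\})=\mu(I)$ for all integers $b$ with $x<b<y$.*

*Proof.* For $i=0$ we may assume $y-x=2$. The left endpoint of the edge $b$ has genus $2$ and valence at most $2$. The right endpoint either has genus $2$ and valence $2$, or has genus at most $3$ and valence $n+1$. Apply Lemma 3 with $D=n+12$, and then (3).

Now assume the statement for $i$, and consider the statement for $i+1$. We may assume $2^i+1<y-x\le2^{i+1}+1$. Put $p=x+2^i$ and $q=p+1$.

The pair $(x,q)$ is a gap of $I\cup\{q\}$, and $(p,y)$ is a gap of $I\cup\{p\}$. The inductive hypothesis applies to both. It shows that neither $p$ nor $q$ lies in $F(\Gamma_{I\cup\{p,q\}})$. By (3),
$$\mu(I\cup\{p\})=\mu(I\cup\{q\})=\mu(I).$$
For $x<b<p$, the inductive hypothesis for the gap $(x,q)$ gives
$$\mu(I)\le\mu(I\cup\{b\})\le\mu(I\cup\{b,q\})=\mu(I\cup\{q\})=\mu(I).$$
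For $q<b<y$, argue in the same way with the gap $(p,y)$. ∎

Suppose $\ell\le2^{K-1}+1$. Lemma 4 with $I=\emptyset$ and $i=K-1$ then gives $\mu(\{1\})=\mu(\emptyset)$. This is impossible, because the open layer is exactly $M_{g,n}$. Hence $g\ge2\ell>2^K$. ∎

## 5. Proof of Theorem C

### 5.1. The partition

For a stable graph $\Delta$, let $S$ be the set of all its large vertices. Contracting the edges that do not meet $S$ gives a pair $(\Gamma,S)\in\mathcal G$, which we call the *type* of $\Delta$. Let $P(\Gamma,S)$ be the locus of curves of this type. Put
$$\nu(\Delta)=\Big(\delta(S),\ |S|,\ -\sum_{v\in S}n_v\Big),$$
ordered lexicographically. This depends only on the type.

Contract one edge $e$ of $\Delta$. If the resulting vertex is not large, the type is unchanged. If the resulting vertex is large, then $\nu$ strictly decreases, as the following cases show.

- If $e$ does not meet $S$, or is a loop at $S$, or joins $S$ to a vertex of positive genus outside $S$, then $\delta$ decreases.
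- If $e$ joins two distinct vertices of $S$, then $\delta$ is unchanged and $|S|$ decreases.
- If $e$ joins $S$ to a vertex of genus $0$, then $\delta$ and $|S|$ are unchanged, and the total valence of $S$ increases.

So the loci $\{\nu\ge\alpha\}$ are closed, and the type is locally constant on each layer. Since $g\ge h$, the first layer is $M_{g,n}$. The last layer, where $S=\emptyset$, is $Z_{g,n}$.

Fix $P=P(\Gamma,S)\subset Y_\alpha$, put $c=|E(\Gamma)|$, and consider
$$\widetilde P=\prod_{v\in S}M_v\times\prod_{w\notin S}Z_w\ \subset\ \widehat P=\prod_{v\in S}\overline M_v\times\prod_{w\notin S}Z_w.$$
Every degeneration of a vertex of $S$ strictly increases $\nu$, because the last contraction undoing it produces a large vertex. Hence $q_\Gamma$ maps $\widehat P$ into $X_\alpha$, and the preimage of $Y_\alpha$ in $\widehat P$ is $\widetilde P$.

It follows that $\widetilde P\to P$ is finite, and it is surjective by the definition of type. A curve determines its large components, so the fibres on geometric points are the orbits of $\operatorname{Aut}(\Gamma,S)$. This gives the finite bijective morphism in (a). It is a homeomorphism on coarse spaces.

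Write $H^*_{Z_w}=H^*(\overline M_w,\overline M_w\setminus Z_w)$, and let $H^*_P$ be the summand of $H^*_{Y_\alpha}$ supported on $P$. With $d=\dim X$, Poincaré duality gives
$$H^j_P=H_c^{2d-j}(P)^\vee(-d).\tag{4}$$
By (4) and the Künneth formula, pushforward along $q_\Gamma$ induces an isomorphism of mixed Hodge structures
$$\Big(\bigotimes_{v\in S}H^*(M_v)\otimes\bigotimes_{w\notin S}H^*_{Z_w}\Big)^{\operatorname{Aut}(\Gamma,S)}_{j-2c}(-c)\ \xrightarrow{\ \sim\ }\ H^j_P.\tag{5}$$

### 5.2. Weights

In place of Euler classes we use weights. The next lemma makes no assumption on the last layer, which allows an induction.

**Lemma 5.** *Suppose that $H^j_{Y_\alpha}$ is pure of weight $j$ for all $j\le N$ and for every layer except possibly the last. Then the partition filters cohomology up to degree $N+1$.*

*Proof.* Use the exact sequences of mixed Hodge structures
$$H^{j-1}(U_\alpha)\to H^j_{Y_\alpha}\to H^j(U_{\alpha+1})\to H^j(U_\alpha).$$
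Starting from $U_0=\emptyset$, they show that $H^j(U_\alpha)$ is pure of weight $j$ for all $j\le N$ and $\alpha\le m$. By (4) and Deligne's weight bounds [D], the weights of $H^j_{Y_\alpha}$ are at least $j$, for every $\alpha$. So the first arrow vanishes for $j\le N+1$. ∎

Let $N=N(h)$. We prove the following by induction on $\dim\overline M_{r,m}$:

$(*)$ *The map $H^j_{Z_{r,m}}\to H^j(\overline M_{r,m})$ is injective for $j\le N+1$.*

For $r<h$ this map is the identity. For $r\ge h$, consider the partition of §5.1 for $\overline M_{r,m}$. If $S\ne\emptyset$, every factor $Z_w$ in (5) lies in a moduli space of smaller dimension. By induction, $H^j_{Z_w}$ embeds in $H^j(\overline M_w)$ for $j\le N$, and so is pure of weight $j$. The groups $H^j(M_v)$ for $v\in S$ are pure in the same range, by (S3).

Thus (5) is pure for $j\le N$ on every layer except possibly the last. By Lemma 5, the partition filters cohomology up to degree $N+1$. For the last layer this assertion is exactly $(*)$, which completes the induction. Since $N+1=\lfloor(2h+1)/3\rfloor$, we have also proved (a).

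### 5.3. The decomposition

Assume $k\le N$. The gluing maps of the graphs with no large vertex form a proper surjection from a smooth proper stack onto $Z_w$. By [D, Corollaire 8.2.8], their Gysin images span the kernel of $H^*(\overline M_w)\to H^*(\overline M_w\setminus Z_w)$. Together with $(*)$, this identifies $H^j_{Z_w}$ with the degree $j$ part of $B_w$ for $j\le N$.

Consider the summand of (b) indexed by $(\Gamma,S)$. Its map to $H^k(X)$ factors through cohomology with supports in $X_\alpha$, since $q_\Gamma(\widehat P)\subset X_\alpha$. After restriction to $U_{\alpha+1}$, this summand maps isomorphically onto $H^k_P$, by (5) and (S3).

By (a), the filtration of $H^k(X)$ by the kernels of $H^k(X)\to H^k(U_\alpha)$ has quotients $H^k_{Y_\alpha}=\bigoplus_{P\subset Y_\alpha}H^k_P$. So the map in (b) is a filtered map that is an isomorphism on graded pieces. It is therefore an isomorphism.

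Finally, a nonzero summand involves a graph $\Delta$ of type $(\Gamma,S)$ with at most $k/2$ edges. If $b$ is its first Betti number, then $\Delta$ has at most $k/2+1-b$ vertices. Hence
$$\sum_{w\notin S}g_w\le\delta(S)\le(h-1)(k/2+1-b)+b\le h(k/2+1).\qquad∎$$

## 6. Proof of Theorem E

We use a sum over graphs in the style of Getzler and Kapranov [GK]. For a smooth stack $Y$ with an automorphism $\sigma$ of finite order, put
$$\chi(Y,\sigma)=\sum_{i,a,b}(-1)^i\operatorname{tr}\big(\sigma\mid\operatorname{gr}_F^a\operatorname{gr}^W_{a+b}H^i(Y;\mathbb C)\big)\,x^ay^b.$$
The Gysin sequences of the topological stratification give
$$\chi(\overline M_{g,n},1)=\sum_\Gamma\frac{(xy)^{|E(\Gamma)|}}{|\operatorname{Aut}\Gamma|}\sum_{\sigma\in\operatorname{Aut}\Gamma}\chi(M_\Gamma,\sigma).$$

Group the stable graphs by the connected graph $G$ with $n$ labelled legs obtained by forgetting the vertex genera. Let $e(G)$ be its number of edges and $b(G)$ its first Betti number. For $\sigma\in\operatorname{Aut}G$, a vertex orbit $O$ of $\sigma$, and $v\in O$, put
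$$A_O(x,y,t)=\sum_{r}\chi\big(M_{r,n_v},\sigma^{|O|}\big)\,t^r,$$
summed over the stable pairs $(r,n_v)$. The orbit–stabilizer formula and the trace formula for cyclic permutations of graded tensor powers give
$$\sum_g\chi(\overline M_{g,n},1)\,t^g=\sum_G\frac{(xy)^{e(G)}t^{b(G)}}{|\operatorname{Aut}G|}\sum_{\sigma\in\operatorname{Aut}G}\prod_OA_O\big(x^{|O|},y^{|O|},t^{|O|}\big).\tag{6}$$
The coefficient of $x^py^q$ on the left is $(-1)^k\sum_gh^{p,q}(\overline M_{g,n})t^g$. On the right, only the finitely many $G$ with $e(G)\le k/2$ contribute to it.

Since $M_{r,m}$ is smooth, weight $w$ occurs in $H^i(M_{r,m})$ only for $i\le w$. The isomorphism (S3) is equivariant for permutations of the marked points. So the coefficient in $\chi(M_{r,n_v},\sigma^{|O|})$ of a monomial of total degree $w$ is independent of $r$ for $r\ge\lceil3w/2\rceil+1$. The only exception is $w=n_v=0$, which does not contribute because $k\ge1$.

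The corresponding coefficient of $A_O$ is thus a rational function of $t$ with denominator $1-t$ and degree at most $(3w+1)/2$. Here the degree of a rational function is the degree of its numerator minus that of its denominator.

Write $e=e(G)$ and $b=b(G)$. A term contributing to the coefficient of $x^py^q$ in (6) uses weights $w_O$ with
$$\sum_O|O|\,w_O=k-2e,\qquad\sum_O|O|=e+1-b\le\lfloor k/2\rfloor+1.$$
It is a rational function with denominator $\prod_O(1-t^{|O|})$. Since $b\le e$, its degree is at most
$$b+\frac{3(k-2e)+e+1-b}{2}\le\frac{3k+1}{2}.$$
By partial fractions, its coefficient of $t^g$ is quasi-polynomial for $g>\lfloor(3k+1)/2\rfloor$, that is, for $g\ge3k/2+1$. The form of the denominator gives the stated bounds on degree and period.

Now let $k=2d$. A pole of order $d+1$ requires $d+1$ vertex orbits. Then $G$ is a tree with $d$ edges, $\sigma=1$, and every $w_O$ is zero. Each orbit contributes $1/(1-t)$ or $t/(1-t)$. All other terms have poles of order at most $d$. Hence
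$$\dim H^{2d}(\overline M_{g,n})=\frac{g^d}{d!}\sum_G\frac1{|\operatorname{Aut}G|}+O(g^{d-1}),$$
where $G$ runs over trees with $d+1$ vertices and $n$ labelled legs. By Cayley's formula, the sum is $(d+1)^{d-1}(d+1)^n/(d+1)!$. ∎
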